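\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\av}{\mathbf a}
\newcommand{\hv}{\mathbf h}

\begin{document}

\begin{center}
{\Large\bf The maximum size of $(n,t,w,w-2)$-constant-power\\[2pt] error-correcting cooling codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip12pt

\noindent{\bf Abstract:}
A constant-power error-correcting cooling (CPECC) code keeps the $t$ hottest of $n$ wires idle, switches exactly $w$ wires in each transmission, and corrects $e$ errors. This paper determines the maximum size of an $(n,t,w,w-2)$-CPECC code for all $w\geq3$, all $t\geq1$ and all sufficiently large $n$. It is a quadratic quasi-polynomial in $n$. The leading coefficient has a closed form, the linear coefficient comes from an explicit linear program, and the constant term is given by a finite search. For each $w$ and all but $O(w\log w)$ values of $t$, the size is simply $\lfloor\binom n2/f\rfloor$ for an explicit integer $f=f(w,t)$. The main tool is a degree-majorization lemma. It also identifies, for all $w$ and $t$, the graphs with the fewest edges that retain a $K_w$ after any $t$ vertices are deleted. These results sharpen both upper bounds of [arXiv:2611.34386] and settle the two problems posed there.

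\section{Introduction}

Each change of state on a wire of a bus dissipates heat, so wires that switch often can become much hotter than the rest. The cooling codes of Chee et al.\ \cite{cekv} represent every message by several transition vectors, which lets the encoder leave the hottest wires alone. Constant-power error-correcting cooling (CPECC) codes \cite{cekvw} also fix the number of transitions and correct errors. On a bus with $n$ wires, an $(n,t,w,e)$-CPECC code guarantees that
\begin{itemize}
\item[\textbf{A}($t$):] the $t$ hottest wires never switch;
\item[\textbf{B}($w$):] exactly $w$ wires switch in each transmission;
\item[\textbf{C}($e$):] any $e$ errors can be corrected.
\end{itemize}
The largest number of messages in such a code is denoted by $C'(n,t,w,e)$.

This paper concerns $e=w-2$. Zhao and Zhang \cite{zz} treated $w\geq t^2+2t+2$, and Liu et al.\ \cite{ltz} gave a bound for all $t$ that is attained in several families. The closest work is that of Liu, Zhang, Yu, Zhang and Ji \cite{lzy}. They proved one upper bound for $t<w-3$ and another for $t\geq w-3$, and attained each for special $t$ and $n$. They asked for optimal codes when $t<w-3$ is even, and when $w\geq8$ and $w-3\leq t<(w-3)\lfloor\frac{w-2}3\rfloor-1$.

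Behind these bounds lies a problem of Dudek, Szyma\'nski and Zwonek \cite{dsz}: how few edges can a graph have if it contains $K_w$ after the deletion of any $t$ vertices? Fouquet et al.\ \cite{f1,f2} showed that $K_{w+t}$ is optimal for $t$ up to about $\sqrt2\,w$. \.Zak \cite{zak} proved the lower bound $(2w-3)(t+1)$ and showed that it is exact for large $t$. The bound of \cite{lzy} is exact when $t+1$ is a sum of numbers from $\{w-3,w-2,w-1,w\}$.

We solve this graph problem for all $w$ and $t$. Let $f$ be the minimum number of edges, let $D$ be the greatest common divisor of the degrees in the extremal graphs, and let $r$ be the residue of $n-1$ modulo $D$. Our main result is that, for all sufficiently large $n$,
$$C'(n,t,w,w-2)=\frac1f\left(\binom n2-\lambda_rn-\beta_n\right),$$
where $\lambda_r$ is the value of the linear program \eqref{eq:LP} and $\beta_n$ is a computable periodic sequence. The right-hand side is an upper bound for every $n$. Table I compares the known and new results.

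\begin{center}
{\footnotesize TABLE I: KNOWN AND NEW RESULTS ON $C'=C'(n,t,w,w-2)$}\\[4pt]
{\small\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|}
\hline Result & Constraints & Reference\\ \hline
$C'\leq\binom n2/\binom{w+t}2$ & $w\geq t^2+2t+2$ & \cite{zz}\\ \hline
$C'\leq\binom n2/((2w-3)(t+1))$ & None & \cite{ltz}\\ \hline
$C'\leq b+\big\lfloor\big(\binom n2-b\binom{w+t}2\big)/f_2\big\rfloor$ & $t<w-3$ & \cite{lzy}\\ \hline
$C'\leq\binom n2/((2w-3)(t+1)+z)$ & $w\geq4$, $t\geq w-3$ & \cite{lzy}\\ \hline
$C'\leq\big(\binom n2-\lambda_rn-\beta_n\big)/f$ & None & Theorem \ref{thm:upper}\\ \hline
$C'=\big(\binom n2-\lambda_rn-\beta_n\big)/f$ & $n$ large & Theorem \ref{thm:main}\\ \hline
$C'=\lfloor\binom n2/f\rfloor$ & $n$ large, $D=1$ & Theorem \ref{thm:floor}\\ \hline
$C'=b$ & $n$ large, $1\leq\rho\leq w-2-\frac{(t+1)^2}{2(w-1)}$ & Theorem \ref{thm:low}\\ \hline
$C'=b+\big\lfloor\frac n{2w+t-1}\big\rfloor$ & $n$ large, $t<w-3$ even, & Theorem \ref{thm:even}\\
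& $\rho=w-1+t/2$, $(w+t)\mid nq$ & \\ \hline
\end{tabular}}
\end{center}
Here $q$ and $\rho$ are the quotient and remainder of $n-1$ on division by $w+t-1$, and $b=\lfloor nq/(w+t)\rfloor$. The number $f_2$ is defined in \eqref{eq:fp}, and $z$ is the distance from $t+1$ to $\bigcup_{p\geq0}[p(w-2),p(w-1)]$, with $p$ running over the integers.

Section 2 translates the problem into graph packing and recalls two known theorems. Section 3 proves the majorization lemma and solves the graph problem. Section 4 establishes the upper bound and a matching construction. Section 5 gives closed formulas for small $t$, and Section 6 concludes.

\section{Preliminaries}

Throughout, $w\geq3$ and $t\geq1$ are fixed, $n\geq w+t$, and
$$d=w-1,\qquad m=t+1.$$
``Sufficiently large'' means large in terms of $w$ and $t$. We write $[n]=\{1,\dots,n\}$ and identify binary vectors with their supports.

\begin{definition}
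An $(n,t,w,e)$-CPECC code of size $M$ consists of families $\mathcal P_1,\dots,\mathcal P_M$ of $w$-subsets of $[n]$ with the following properties. Each $t$-subset of $[n]$ is disjoint from some member of each $\mathcal P_i$, and $|A\,\triangle\,B|\geq2e+1$ whenever $A\in\mathcal P_i$, $B\in\mathcal P_j$ and $i\neq j$.
\end{definition}

Graphs are finite and simple unless stated otherwise, $e(G)$ is the number of edges of $G$, and $\deg_G(v)$ is the degree of $v$. Call $G$ \emph{stable} if no set of at most $t$ vertices meets every copy of $K_w$ in $G$. The next observation underlies the bounds in \cite{ltz,lzy}.

\begin{lemma}\label{lem:packing}
$C'(n,t,w,w-2)$ is the maximum number of pairwise edge-disjoint stable subgraphs of $K_n$.
\end{lemma}

\begin{proof}
For $w$-sets, $|A\,\triangle\,B|\geq2w-3$ is equivalent to $|A\cap B|\leq1$. Given a code, let $G_i$ be the union of the complete graphs on the members of $\mathcal P_i$. These graphs are stable and edge-disjoint. Conversely, given edge-disjoint stable graphs $G_i$, let $\mathcal P_i$ consist of the vertex sets of the copies of $K_w$ in $G_i$.
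\end{proof}

A graph $G$ is \emph{$F$-divisible} if $e(F)$ divides $e(G)$ and the greatest common divisor of the degrees of $F$ divides every degree of $G$.

\begin{theorem}[Barber, K\"uhn, Lo and Osthus \cite{bklo}]\label{thm:bklo}
For every graph $F$ there are $\varepsilon>0$ and $n_0$ such that every $F$-divisible graph with $n\geq n_0$ vertices and minimum degree at least $(1-\varepsilon)n$ decomposes into edge-disjoint copies of $F$.
\end{theorem}

\begin{theorem}[Caro and Yuster \cite{cy}]\label{thm:cy}
Fix $k\geq3$. For all sufficiently large $n\not\equiv1\pmod{k-1}$, the graph $K_n$ contains $\big\lfloor\frac nk\lfloor\frac{n-1}{k-1}\rfloor\big\rfloor$ edge-disjoint copies of $K_k$.
\end{theorem}

For a partition $\pi=(m_1,\dots,m_p)$ of $m$ into positive integers, let $K_\pi$ be the vertex-disjoint union of $K_{d+m_1},\dots,K_{d+m_p}$. Destroying all copies of $K_w$ in $K_{d+m_i}$ takes $m_i$ deletions, so $K_\pi$ is stable. Call $\pi$ \emph{balanced} if its parts differ by at most one. For $1\leq p\leq m$, the balanced partition with $p$ parts gives a graph with
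\begin{equation}\label{eq:fp}
f_p=\sum_{i=0}^{p-1}\binom{d+\lfloor(m+i)/p\rfloor}{2}
\end{equation}
edges. Define
\begin{equation}\label{eq:f}
f=f(w,t)=\min\big\{f_p:\ p\in\{\lfloor m/d\rfloor,\lceil m/d\rceil\},\ p\geq1\big\}.
\end{equation}

\section{Minimum stable graphs for all $t$ and $w$}

This section shows that every stable graph dominates some $K_\pi$ degree by degree. In the following lemma, the case $k=1$ is the complementary form of Erd\H os's degree-majorization theorem \cite{erdos}. The case $k=\max_i|B_i|$ gives the Welsh--Powell bound \cite{wp}, and the proof refines their greedy coloring.

\begin{lemma}\label{lem:major}
The vertex set of any graph $G$ has a partition $B_1,\dots,B_\ell$ such that
\begin{enumerate}
\item[$(a)$] $\deg_G(v)\geq|B_i|-1$ for all $i$ and all $v\in B_i$, and
\item[$(b)$] for every $k\geq1$, $G$ has a $k$-colorable induced subgraph on $\sum_i\min\{|B_i|,k\}$ vertices.
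\end{enumerate}
\end{lemma}

\begin{proof}
Start with an unlimited supply of empty color classes, and process the vertices in order of nonincreasing degree. Put each vertex into a currently \emph{largest} class among those that contain none of its neighbors. Let $B_i$ be the set of vertices that were the $i$th to enter their class.

$(a)$ Let $v$ be the vertex of $B_i$ processed last. It entered a class of size $i-1$. At that moment the other $|B_i|-1$ vertices of $B_i$ lay in distinct classes, each of size at least $i$. By the rule, each of these classes contained a neighbor of $v$. Hence $\deg_G(v)\geq|B_i|-1$. The other vertices of $B_i$ were processed earlier, so their degrees are at least $\deg_G(v)$.

$(b)$ In the final coloring, a class of size at least $i$ contains exactly one vertex of $B_i$, and a smaller class contains none. Thus the $k$ largest classes together contain $\min\{|B_i|,k\}$ vertices of $B_i$, for every $i$.
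\end{proof}

\begin{lemma}\label{lem:dom}
For every stable graph $G$ there are a partition $\pi$ of $m$ and a graph $G^*\cong K_\pi$ such that $V(G^*)\subseteq V(G)$ and $\deg_{G^*}(v)\leq\deg_G(v)$ for all $v\in V(G^*)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:major} with $k=d$. A $d$-colorable graph has no $K_w$, so stability gives $\sum_i\max\{|B_i|-d,0\}\geq m$. Choose integers $0\leq m_i\leq\max\{|B_i|-d,0\}$ with sum $m$. For each $m_i>0$, place a clique on $d+m_i$ vertices of $B_i$.
\end{proof}

Note that $G^*$ need not be a subgraph of $G$. In the next proof, the case of equality uses random orderings, in the manner of \cite{aks,zak}.

\begin{theorem}\label{thm:stable}
Every stable graph has at least $f$ edges. The stable graphs with $f$ edges and no isolated vertices are exactly the graphs $K_\pi$, where $\pi$ is a balanced partition of $m$ whose number $p$ of parts satisfies $f_p=f$.
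\end{theorem}

\begin{proof}
By strict convexity, the balanced partition uniquely minimizes $e(K_\pi)$ among partitions with $p$ parts. Let $g$ be the piecewise linear function with $g(j)=(j-d)(j-d+1)/2$ at the integers. It is convex and nonnegative, and it vanishes on $[d-1,d]$. Since $\binom{d+j}2=(2d-1)j+g(j)$ for integers $j\geq1$, we have
\begin{equation}\label{eq:persp}
f_p=(2d-1)m+p\,g(m/p).
\end{equation}
The function $x\mapsto x\,g(m/x)$ is convex and nonnegative for $x>0$, and it vanishes at $m/d$. So $f_p$ is nonincreasing for $p\leq m/d$ and nondecreasing for $p\geq m/d$. Hence $\min_\pi e(K_\pi)=f$, and Lemma \ref{lem:dom} gives $e(G)\geq e(G^*)\geq f$ for every stable $G$.

Now suppose that $e(G)=f$ and that $G$ has no isolated vertices. Then $G$ and $G^*\cong K_\pi$ have the same vertices and the same degrees. Moreover $\pi$ is balanced, with $p$ parts, and $f_p=f$. It remains to show that $G$ is a disjoint union of cliques.

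For an ordering of $V(G)$, let $X$ be the set of vertices with fewer than $d$ earlier neighbors. Then $X$ contains no $K_w$, so $|X|\leq|V(G)|-m=pd$. For a uniformly random ordering,
$$\mathbb E|X|=\sum_v\frac d{\deg_G(v)+1}=pd.$$
Therefore $|X|=pd$ for every ordering.

Suppose that some vertex $u$ has nonadjacent neighbors $v$ and $z$. As $\deg_G(u)\geq d\geq2$, there is a set $S$ of $d-1$ neighbors of $u$ with $z\in S$ and $v\notin S$. The vertex $v$ has at most $d-2$ neighbors in $S$. In an ordering that begins $S,u,v$, both $u$ and $v$ belong to $X$. Interchanging $u$ and $v$ removes $u$ from $X$ and changes nothing else, a contradiction.
\end{proof}

We call the graphs in Theorem \ref{thm:stable} \emph{minimum stable graphs}, and let $D$ be the greatest common divisor of all their degrees. Explicitly, $D=1$ if $f_p=f$ for some $p\nmid m$, and otherwise
$$D=\gcd\{d+m/p-1:\ f_p=f\}.$$
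Clearly $D\mid2f$, $f\geq\binom{D+1}2$ and $D\leq w+t-1$.

\begin{remark}\label{rem:D}
For each $w$, we have $D=1$ for all but $O(w\log w)$ values of $t$. Indeed, by \eqref{eq:persp}, every integer $p$ in $[m/d,\,m/(d-1)]$ has $f_p=f$. If $m\geq d(d-1)$, this interval has length at least one. Then either it has an integer in its interior, which cannot divide $m$, or both its ends are integers and the degrees $2d-1$ and $2d-2$ occur. In both cases $D=1$. If $m<d(d-1)$ and $D>1$, then by \eqref{eq:f} $m$ is a multiple of some $p<d$ with $|m-pd|<d$. Each $p$ accounts for at most $2d/p+1$ values of $m$.
\end{remark}

\section{Optimal $(n,t,w,w-2)$-CPECC codes for all $t$ and $w$}

\subsection{Upper bound for $(n,t,w,w-2)$-CPECC codes}

If $n\not\equiv1\pmod D$, then minimum stable graphs cannot cover all the edges at any vertex of $K_n$. One must leave edges unused or employ larger stable graphs. The following linear program finds the cheapest mixture. It is a form of Gomory's group relaxation \cite{gomory}.

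Fix $r\in\{0,\dots,D-1\}$. Let $\mu_j(\pi)$ be the number of parts of $\pi$ equal to $j$. For $\av=(a_1,\dots,a_m)\in\{0,\dots,D-1\}^m$, let $\ell_r(\av)$ be the least nonnegative residue of $r-\sum_ja_j(d+j-1)$ modulo $D$. With variables $x_\pi\geq0$ and $y_\av\geq0$, where $\pi$ runs over the partitions of $m$, define
\begin{equation}\label{eq:LP}
\begin{aligned}
\lambda_r=\min\ &\sum_\pi\big(e(K_\pi)-f\big)x_\pi+\frac12\sum_\av\ell_r(\av)y_\av\\
\text{subject to }\ &\sum_\av y_\av=1,\qquad\sum_\av a_jy_\av\leq(d+j)\sum_\pi\mu_j(\pi)x_\pi\quad(1\leq j\leq m).
\end{aligned}
\end{equation}
Taking $y_{\mathbf0}=1$ shows that $0\leq\lambda_r\leq r/2$. In particular, there is a rational optimal solution, and $\lambda_0=0$.

An \emph{$r$-configuration} of order $\nu$ is a family $\Q$ of edge-disjoint graphs on a set of $\nu$ points, such that each member is a stable graph or a single edge, and every point has degree congruent to $r$ modulo $D$ in the union. Its \emph{waste} is
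$$W(\Q)=\#\{\text{single edges in }\Q\}+\sum_{G\in\Q\text{ stable}}\big(e(G)-f\big).$$

\begin{lemma}\label{lem:waste}
Every $r$-configuration $\Q$ of order $\nu$ satisfies $W(\Q)\geq\lambda_r\nu$.
\end{lemma}

\begin{proof}
We may assume $\nu\geq1$. For each stable member $G_i$, take $G_i^*\cong K_{\pi_i}$ from Lemma \ref{lem:dom}. Let $b_j(v)$ be the number of indices $i$ for which $v$ lies in a component $K_{d+j}$ of $G_i^*$. Let $\ell(v)$ be the degree of $v$ in the union of $\Q$ minus $\sum_jb_j(v)(d+j-1)$. Then $\ell(v)\geq0$, and counting degrees gives
$$W(\Q)=\sum_i\big(e(K_{\pi_i})-f\big)+\frac12\sum_v\ell(v).$$
Let $\av(v)$ be the vector of least nonnegative residues of the $b_j(v)$ modulo $D$. Since $\ell(v)\equiv\ell_r(\av(v))\pmod D$, we have $\ell(v)\geq\ell_r(\av(v))$. Also,
$$\sum_va_j(v)\leq\sum_vb_j(v)=(d+j)\sum_i\mu_j(\pi_i).$$
So $x_\pi=|\{i:\pi_i=\pi\}|/\nu$ and $y_\av=|\{v:\av(v)=\av\}|/\nu$ form a feasible solution of \eqref{eq:LP} of value at most $W(\Q)/\nu$.
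\end{proof}

The next lemma shows that Lemma \ref{lem:waste} is sharp.

\begin{lemma}\label{lem:tight}
One can compute a positive multiple $L$ of $2f$ such that, for every $r$, there is an $r$-configuration $\mathcal T_r$ of order $L$ whose waste equals $\lambda_rL$ and is divisible by $f$.
\end{lemma}

\begin{proof}
By taking disjoint unions, it suffices to treat each $r$ separately. Take a rational optimal solution of \eqref{eq:LP}, and a positive integer $\nu$ such that all $\nu x_\pi$ and $\nu y_\av$ are multiples of $2D$. Form a vertex-disjoint collection of graphs, called \emph{pieces}, consisting of $\nu x_\pi$ copies of each $K_\pi$ and $\frac12\sum_\av\ell_r(\av)\nu y_\av$ single edges. Their total waste is the integer $\lambda_r\nu$.

Give $\nu y_\av$ points of $[\nu]$ the label $\av$, for each $\av$. Define a map $\varphi$ from the vertices of the pieces to $[\nu]$ as follows. To each point labeled $\av$, send $\ell_r(\av)$ ends of single edges and, for each $j$, send $a_j$ vertices of components $K_{d+j}$. The constraints of \eqref{eq:LP} make this possible. For each $j$, the number of vertices of components $K_{d+j}$ left over is a multiple of $D$; send them all to the point $1$. The degrees of the vertices sent to any one point now sum to $r$ modulo $D$.

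We remove overlaps by passing to a cyclic cover. List the vertices of all pieces as $z_1,\dots,z_N$, and let $P>2^{N+1}$ be a multiple of $2f$. For every piece and every $c\in\Z_P$, place a copy of the piece on $[\nu]\times\Z_P$ by
$$z_i\longmapsto(\varphi(z_i),\,c+2^i).$$
The differences $2^i-2^j$ with $i\neq j$ are nonzero and distinct modulo $P$. Hence each placement is injective, and an edge determines both its piece and $c$, so the copies are edge-disjoint. Each point $(v,c')$ is the image of each vertex of $\varphi^{-1}(v)$ exactly once. We obtain an $r$-configuration of order $\nu P$ and waste $\lambda_r\nu P$.
\end{proof}

Fix this $L$. From now on, $r$ is the least nonnegative residue of $n-1$ modulo $D$. Define
\begin{equation}\label{eq:beta}
\beta_n=\min\big(W(\Q)-\lambda_r\nu\big),
\end{equation}
where $\Q$ runs over the $r$-configurations whose order $\nu$ and waste satisfy
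\begin{equation}\label{eq:cong}
\nu\equiv n\pmod L,\qquad W(\Q)\equiv\tbinom n2\pmod f.
\end{equation}
The single edges of $K_n$ form one such configuration. The values in \eqref{eq:beta} are nonnegative multiples of $1/L$, by Lemmas \ref{lem:waste} and \ref{lem:tight}. So the minimum exists and $\beta_n\geq0$. Since $D\mid2f$ and $2f\mid L$, the number $\beta_n$ depends only on $n$ modulo $L$.

\begin{theorem}[Upper Bound]\label{thm:upper}
For all $w\geq3$, $t\geq1$ and $n\geq w+t$,
$$C'(n,t,w,w-2)\leq\frac1f\left(\binom n2-\lambda_rn-\beta_n\right).$$
\end{theorem}

\begin{proof}
Take $M$ edge-disjoint stable subgraphs of $K_n$, and add the unused edges as single edges. This is an $r$-configuration of order $n$ and waste $\binom n2-fM$, so it satisfies \eqref{eq:cong}. Hence $\binom n2-fM\geq\lambda_rn+\beta_n$, and Lemma \ref{lem:packing} applies.
\end{proof}

\subsection{A construction of optimal $(n,t,w,w-2)$-CPECC codes}

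We first show that a sparse configuration extends to a code with no further waste.

\begin{lemma}\label{lem:complete}
Fix $\Delta$, and let $n$ be sufficiently large in terms of $w,t,\Delta$. Let $\Q$ be an $r$-configuration on $[n]$ whose union has maximum degree at most $\Delta$. If $W(\Q)\equiv\binom n2\pmod f$, then
$$C'(n,t,w,w-2)\geq\frac1f\left(\binom n2-W(\Q)\right).$$
\end{lemma}

\begin{proof}
Let $G$ be the complement of the union of $\Q$, and let $a$ be the number of stable members of $\Q$. All degrees of $G$ are divisible by $D$, and $e(G)=\binom n2-W(\Q)-af$ is divisible by $f$.

Suppose that there are $k$ minimum stable graphs up to isomorphism, and let $F$ be their vertex-disjoint union. Then $e(F)=kf$, and the degrees of $F$ have greatest common divisor $D$. Greedily remove fewer than $k$ edge-disjoint minimum stable graphs from $G$, so that the number of remaining edges is divisible by $kf$. What remains is $F$-divisible and has minimum degree $n-O(1)$, so Theorem \ref{thm:bklo} decomposes it into copies of $F$. Thus $G$ splits into $e(G)/f$ stable graphs. Add the $a$ stable members of $\Q$ and apply Lemma \ref{lem:packing}.
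\end{proof}

\begin{theorem}\label{thm:main}
For all $w\geq3$, $t\geq1$ and all sufficiently large $n$,
$$C'(n,t,w,w-2)=\frac1f\left(\binom n2-\lambda_rn-\beta_n\right).$$
\end{theorem}

\begin{proof}
Fix a residue class of $n$ modulo $L$, and a configuration, of order $\nu$, that attains \eqref{eq:beta}. Add $(n-\nu)/L$ copies of $\mathcal T_r$ on new points. The result has order $n$, and its maximum degree is bounded independently of $n$. Its waste is $\lambda_rn+\beta_n$, which is still congruent to $\binom n2$ modulo $f$. Lemma \ref{lem:complete} and Theorem \ref{thm:upper} finish the proof.
\end{proof}

The minimum in \eqref{eq:beta} is over an infinite set, but it reduces to a finite one.

\begin{theorem}\label{thm:compute}
There is a finite algorithm that computes $\beta_n$ from $w$, $t$ and the residue of $n$ modulo $L$.
\end{theorem}

The proof is given in Appendix \ref{app}. For most parameters no computation is needed, by Remark \ref{rem:D} and the following theorem.

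\begin{theorem}\label{thm:floor}
Let $n\equiv1\pmod D$ be sufficiently large, and let $R$ be the least nonnegative residue of $\binom n2$ modulo $f$. If $R=0$ or $R\geq\binom{D+1}2$, then
$$C'(n,t,w,w-2)=\left\lfloor\frac{n(n-1)}{2f}\right\rfloor.$$
Otherwise $C'(n,t,w,w-2)$ equals this number or is one less. In particular, if $D=1$, the displayed formula holds for all sufficiently large $n$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{thm:upper}. Put $R'=R$ if $R=0$ or $R\geq\binom{D+1}2$, and $R'=R+f$ otherwise. Since $D$ divides $n(n-1)$ and $2f$, the number $2R'/D$ is an integer. It is either $0$ or at least $D+1$. So there is a $D$-regular graph, possibly empty, with $2R'/D$ vertices and $R'$ edges. Its single edges form a $0$-configuration on $[n]$ of waste $R'$. Apply Lemma \ref{lem:complete}.
\end{proof}

\begin{remark}\label{rem:ex}
$(i)$ The correction $z$ in Table I is $O(w)$. By \eqref{eq:persp}, the true correction $f-(2w-3)(t+1)$ has order $w^2$ when $t$ is near $3w/2$. For a small example, take $w=12$ and $t=14$. Then $f_1=325$, $f=f_2=324$ and $D=1$. Hence $C'(n,14,12,10)=\lfloor n(n-1)/648\rfloor$ for large $n$, whereas \cite[Theorem 4.6]{lzy} gives the upper bound $n(n-1)/638$.

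$(ii)$ For $t=1$ and $w\geq4$, we have $f=\binom{w+1}2$ and $D=w$. In \eqref{eq:LP}, each unit of $a_1$ costs $(w-3)/4$, and $\ell_r(\av)$ is the residue of $r+a_1$. Hence $\lambda_r=\min\{r/2,\,(w-r)(w-3)/4\}$.

$(iii)$ The term $\beta_n$ can do more than round down. Let $w=7$, $t=1$ and $n\equiv22\pmod{56}$, so that $f=28$, $D=7$ and $R=7$. Among $\lfloor\binom n2/28\rfloor$ edge-disjoint stable graphs, each would have at most $35$ edges and so would contain a $K_8$, by \cite[Theorem 3.3]{lzy}. These cliques would leave a graph with seven edges and all degrees divisible by $7$, which is impossible. So $C'(n,1,7,5)=\lfloor\binom n2/28\rfloor-1$ for large such $n$.
\end{remark}

\section{Optimal $(n,t,w,w-2)$-CPECC codes for small $t$}

When $t<w-3$, the only minimum stable graph is $K_{w+t}$, so $D=w+t-1>1$. This section gives closed formulas that apply in that range. Put $s=w+t=d+m$, and write
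$$n-1=q(s-1)+\rho,\qquad0\leq\rho<s-1.$$
Given edge-disjoint stable subgraphs $G_1,\dots,G_M$ of $K_n$, take the graphs $G_i^*$ of Lemma \ref{lem:dom}. Call the vertex sets of their components \emph{blocks}, counted with multiplicity. Every block has size between $d+1$ and $s$, and every point $v$ satisfies
\begin{equation}\label{eq:local}
\sum_{B\ni v}(|B|-1)\leq q(s-1)+\rho.
\end{equation}

\begin{theorem}\label{thm:low}
If $\rho\leq w-2-\frac{(t+1)^2}{2(w-1)}$, then
$$C'(n,t,w,w-2)\leq\left\lfloor\frac n{w+t}\left\lfloor\frac{n-1}{w+t-1}\right\rfloor\right\rfloor.$$
Equality holds if, in addition, $\rho\geq1$ and $n$ is sufficiently large.
\end{theorem}

\begin{proof}
Let $u=s-1-\rho$. The hypothesis says that $du\geq dm+m^2/2$. Let $k_v$ be the number of blocks containing $v$, and let $\delta_v=\sum_{B\ni v}(s-|B|)\geq0$. If $k_v>q$, then \eqref{eq:local} gives $\delta_v\geq(k_v-q)(s-1)-\rho\geq(k_v-q)u$. So $k_v-\delta_v/u\leq q$ for every $v$.

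A graph $G_i^*\cong K_{(m_1,\dots,m_p)}$ contributes $s+(p-1)d$ to $\sum_vk_v$. Its contribution to $\sum_v\delta_v$ is
$$\sum_j(d+m_j)(m-m_j)=(p-1)dm+m^2-\sum_jm_j^2\leq(p-1)\Big(dm+\frac{m^2}2\Big)\leq(p-1)du.$$
Hence $sM\leq\sum_v(k_v-\delta_v/u)\leq nq$. Since $K_s$ is stable, the equality follows from Theorem \ref{thm:cy}.
\end{proof}

The next theorem is the counterpart for even $t$ of \cite[Theorem 3.5]{lzy}.

\begin{theorem}\label{thm:even}
Let $t<w-3$ be even, and suppose that $\rho=w-1+t/2$ and $(w+t)\mid nq$. For sufficiently large $n$,
$$C'(n,t,w,w-2)=\frac{nq}{w+t}+\left\lfloor\frac n{2w+t-1}\right\rfloor.$$
\end{theorem}

\begin{proof}
Put $u=t/2$, $N=2\rho+1=2w+t-1$ and $c=(\rho-1)N$. Then $m=2u+1$, $\rho=d+u$ and $s=\rho+u+1$. From $d\geq2u+3$ we get $\rho\geq3(u+1)\geq6$. Therefore $s^2\leq16\rho^2/9\leq2\rho^2-\rho-1=c$.

For the upper bound, give each pair $(v,B)$ with $v\in B$ a weight. The weight is $1/s$ if $|B|=s$, it is $(\rho-1)/c$ if $|B|=\rho+1$, and it is $(|B|-1)/c$ otherwise.

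Each $G_i^*$ has total weight at least $1$. This is clear if it has one block. Otherwise it has no block of size $s$ and at most one of size $\rho+1$. Since $f_p$ is nondecreasing for $p\geq m/d$, it also has at least $f_2=\rho^2$ edges. So its weight is at least $(2\rho^2-\rho-1)/c=1$.

Each point $v$ has total weight at most $q/s+1/N$. Indeed, by \eqref{eq:local}, $v$ lies in $q-j$ blocks of size $s$ for some $j\geq0$, and its other blocks satisfy $\sum(|B|-1)\leq\rho+j(s-1)$. If $j=0$, there is at most one other block, because $2d>\rho$, and it contributes at most $(\rho-1)/c=1/N$. If $j\geq1$, the other blocks contribute at most $(\rho-1+js)/c\leq1/N+j/s$. Summing over $v$ gives $M\leq nq/s+n/N$.

For the construction, write $n=Nx+y$ with $0\leq y<N$. Take $x$ vertex-disjoint copies of the stable graph $K_\rho\cup K_{\rho+1}$. Join each of the $y$ remaining points to all points of one copy of $K_\rho$, using a different copy each time. The other $x-y$ copies of $K_\rho$ have $(x-y)\rho$ points in all. This number is even, since $N$ is odd and $n\rho=n(n-1)-nq(s-1)$ is even. For large $n$ we have $x-y\geq2$, so these points have a perfect matching whose edges join different copies. Adding it yields a $\rho$-regular graph on $[n]$. Its complement is $q(s-1)$-regular, and is $K_s$-divisible because $s\mid nq$. By Theorem \ref{thm:bklo}, the complement splits into $nq/s$ copies of $K_s$. In total we have $nq/s+x$ edge-disjoint stable graphs.
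\end{proof}

In Theorem \ref{thm:even}, the bound of \cite[Theorem 3.4]{lzy} has $2w+t-2$ in place of $2w+t-1$. That bound exceeds the true value by a quantity linear in $n$, both there and in Theorem \ref{thm:low} with $\rho\geq1$.

\section{Concluding remarks}

Theorems \ref{thm:main} and \ref{thm:compute} determine $C'(n,t,w,w-2)$ for all $t$ and $w$ when $n$ is large. In particular, they cover both ranges left open in \cite{lzy}. There are two limitations. We give no explicit threshold for $n$. Also, when $D>1$ we have no general closed formula for $\beta_n$, and the algorithm of Appendix \ref{app} is not practical.

The leading term carries over to low-power codes, in which codewords have weight at most $w$. If $e=w-2$, two words of weight below $w$ that belong to different messages have disjoint supports. So at most $n+1$ messages use such a word, and the maximum size of these codes is $\binom n2/f+O(n)$ for all $t$ and $w$.

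For $e<w-2$, the analogous problem is to minimize the $(w-e)$-shadow of a $w$-uniform hypergraph with transversal number at least $t+1$. Partial results appear in \cite{zz,th}. It would be interesting to know whether a disjoint union of complete hypergraphs is always optimal.

\appendix
\section{Appendix}\label{app}

\textbf{Proof of Theorem \ref{thm:compute}.}
Let $H=w(1+w+\dots+w^t)$. Every stable graph has a stable subgraph on at most $H$ vertices. To see this, choose a $K_w$. For each of its vertices $x_1$, choose a $K_w$ avoiding $x_1$. For each vertex $x_2$ of that clique, choose a $K_w$ avoiding $x_1$ and $x_2$, and continue up to $x_t$. A set meeting all the chosen cliques has at least $t+1$ vertices, so their union is stable.

Splitting surplus edges off as single edges does not change the waste. We may therefore assume that all members of a configuration come from the finite list $\mathcal F$ consisting of $K_2$ and the stable graphs with at most $H$ vertices and no isolated vertices.

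\medskip\noindent\textbf{Step 1: schemes.}
A \emph{scheme} is a bipartite multigraph whose nodes are \emph{pieces} and \emph{points}, and whose edges are called \emph{links}. Each piece has a label $F\in\mathcal F$ and exactly one link of \emph{kind} $(F,z)$ for each $z\in V(F)$. This link has weight $\deg_F(z)$. Each point is declared \emph{real} or \emph{spare} and has at most $D$ links. Their total weight modulo $D$ is $r$ at a real point and $0$ at a spare point.

The links of a piece map $V(F)$ to the points. The scheme is \emph{proper} if these maps are injective and the resulting graphs are edge-disjoint. Its order $\nu$ is the number of real points, its waste $W$ is computed from the labels as before, and its \emph{defect} is $W-\lambda_r\nu$.

An $r$-configuration gives a proper scheme with the same order and waste. Indeed, any $D$ integers have a nonempty subset with sum divisible by $D$, so while a point has more than $D$ links we can move such a subset to a new spare point. Conversely, given a proper scheme, attach a new copy of $\mathcal T_r$ at each spare point, by identifying that point with one point of the copy. This gives an $r$-configuration with the same defect, the same order modulo $L$ and the same waste modulo $f$. Thus proper schemes have nonnegative defect, and $\beta_n$ is the least defect of a proper scheme satisfying \eqref{eq:cong}.

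\medskip\noindent\textbf{Step 2: types.}
The \emph{type} of a scheme is the vector that counts its pieces by label, and its points by status (real or spare) and multiset of link kinds. It has finitely many coordinates. A nonnegative integer vector is a type exactly when, for each kind, the numbers of links counted at pieces and at points agree. These conditions are homogeneous linear equations. So the types form a monoid with a finite, computable set of nonzero generators $\hv_1,\dots,\hv_J$, its Hilbert basis (see \cite[Chapter 16]{schrijver}).

Order, waste and defect are linear functions of the type. The cyclic cover in the proof of Lemma \ref{lem:tight} turns any scheme into a proper one whose type is a positive multiple of the original. Hence each $\hv_j$ has nonnegative defect.

\medskip\noindent\textbf{Step 3: bounding an optimal scheme.}
Among the proper schemes that satisfy \eqref{eq:cong} and have defect $\beta_n$, take one with the fewest nodes. Write its type as $\sum_jc_j\hv_j$ with integers $c_j\geq0$. We claim that $c_j<H^6+L$ for all $j$. This leaves finitely many schemes to inspect, and so proves the theorem.

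Suppose that $c_j\geq H^6+L$. Delete pieces and points in the numbers given by $L\hv_j$, and rejoin the loose ends of links, kind by kind, to obtain a scheme. It has fewer nodes, still satisfies \eqref{eq:cong}, and has no larger defect. Call a link \emph{common} if its kind occurs in $\hv_j$. The other links are untouched, and every common kind still has at least $H^6$ links.

A \emph{switch} replaces two common links $Ax$ and $A'x'$ of the same kind by $Ax'$ and $A'x$. It preserves the type. Apply switches so as to minimize the number of $2$-cycles through a common link and, subject to that, the number of $4$-cycles through a common link.

Suppose that such a cycle remains. Choose a common link $Ax$ on it, taking a $2$-cycle if there is one. All nodes have degree at most $H$, so fewer than $H^6$ links have an end within distance $3$ of $A$ or $x$. Hence we can switch $Ax$ with a link $A'x'$ of the same kind that has no such end. This destroys the chosen cycle. A new cycle of length at most $4$ must use both new links, and so must be a $4$-cycle through a link parallel to the old link $Ax$. Thus no $2$-cycle is created, and a $4$-cycle is created only if a $2$-cycle was destroyed. This contradicts the minimality.

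So no common link lies on a cycle of length at most $4$. A failure of injectivity gives a $2$-cycle, and two pieces sharing an edge give a $4$-cycle. Any such failure would therefore involve only untouched links, and would have been present in the original scheme. Hence the new scheme is proper, contrary to the choice of the original one. \qed

\begin{thebibliography}{99}\small

\bibitem{aks} N. Alon, J. Kahn and P. D. Seymour, Large induced degenerate subgraphs, \emph{Graphs Combin.} 3 (1987), 203--211.

\bibitem{bklo} B. Barber, D. K\"uhn, A. Lo and D. Osthus, Edge-decompositions of graphs with high minimum degree, \emph{Adv. Math.} 288 (2016), 337--385.

\bibitem{cy} Y. Caro and R. Yuster, Packing graphs: the packing problem solved, \emph{Electron. J. Combin.} 4 (1997), R1.

\bibitem{cekv} Y. M. Chee, T. Etzion, H. M. Kiah and A. Vardy, Cooling codes: thermal-management coding for high-performance interconnects, \emph{IEEE Trans. Inf. Theory} 64 (2018), 3062--3085.

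\bibitem{cekvw} Y. M. Chee, T. Etzion, H. M. Kiah, A. Vardy and H. Wei, Low-power cooling codes with efficient encoding and decoding, \emph{IEEE Trans. Inf. Theory} 66 (2020), 4804--4818.

\bibitem{dsz} A. Dudek, A. Szyma\'nski and M. Zwonek, $(H,k)$ stable graphs with minimum size, \emph{Discuss. Math. Graph Theory} 28 (2008), 137--149.

\bibitem{erdos} P. Erd\H os, On the graph theorem of Tur\'an (in Hungarian), \emph{Mat. Lapok} 21 (1970), 249--251.

\bibitem{f1} J.-L. Fouquet, H. Thuillier, J.-M. Vanherpe and A. P. Wojda, On $(K_q,k)$ stable graphs with small $k$, \emph{Electron. J. Combin.} 19(2) (2012), P50.

\bibitem{f2} J.-L. Fouquet, H. Thuillier, J.-M. Vanherpe and A. P. Wojda, On minimum $(K_q,k)$ stable graphs, \emph{Discuss. Math. Graph Theory} 33 (2013), 101--115.

\bibitem{gomory} R. E. Gomory, Some polyhedra related to combinatorial problems, \emph{Linear Algebra Appl.} 2 (1969), 451--558.

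\bibitem{ltz} S. Liu, T. Tong, M. Zhang, B. Zhao and Y. Zhao, Bounds and constructions for constant/low-power error-correcting cooling codes, arXiv:2608.08742.

\bibitem{lzy} S. Liu, Q. Zhang, S. Yu, M. Zhang and L. Ji, Optimal bounds for $(n,t,w,w-2)$-constant-power error-correcting cooling codes, arXiv:2611.34386.

\bibitem{schrijver} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{th} T. Tong and S. Hu, Improved bounds for constant-power and low-power error-correcting cooling codes, arXiv:2609.35061.

\bibitem{wp} D. J. A. Welsh and M. B. Powell, An upper bound for the chromatic number of a graph and its application to timetabling problems, \emph{Comput. J.} 10 (1967), 85--86.

\bibitem{zak} A. \.Zak, On $(K_q;k)$-stable graphs, \emph{J. Graph Theory} 74 (2013), 216--221.

\bibitem{zz} Y. Zhao and X. Zhang, On low-power error-correcting cooling codes with large distances, \emph{IEEE Trans. Inf. Theory} 71 (2025).

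\end{thebibliography}

\end{document}
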